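\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\qed{\hfill $\Box$\vspace{2ex}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\B}{{\cal B}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}{0.85\linewidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{{\bf On characterizations of nearly b-perfect graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The b-chromatic number $b(G)$ of a graph $G$ is the largest number of
colors in a proper coloring where each color is carried by some vertex
that is adjacent to all other colors.  Let $\B_k$ be the class of
graphs whose induced subgraphs $H$ all satisfy $b(H)\le\chi(H)+k$.
Ho\`ang, Maffray and Mechebbek characterized $\B_0$ by twenty-two
forbidden induced subgraphs.  We decide for every $k$ whether $\B_k$
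has a finite characterization: it does if and only if $k=0$.  Indeed,
for $k\ge1$, excluding finitely many graphs that are not in $\B_k$
always allows $b-\chi$ to reach $\max\{2k,k^2-1\}$.  For chordal graphs
we prove that a finite approximate characterization exists for every
$k$, and that its loss is necessarily at least quadratic.  Finally,
recognizing $\B_k$ is co-NP-complete for every fixed $k\ge2$, even for
chordal graphs.
\end{abstract}

\section{Introduction}

A \emph{coloring} of a graph $G$ gives a color to each vertex so that
adjacent vertices get different colors, and the chromatic number
$\chi(G)$ is the least number of colors in a coloring.  A vertex is a
\emph{b-vertex} if all colors other than its own occur among its
neighbors.  When some color has no b-vertex, its vertices can be moved
to other classes and the color is saved.  This heuristic stops at a
\emph{b-coloring}, in which every color has a b-vertex.  Its worst
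outcome is measured by the \emph{b-chromatic number} $b(G)$, the
largest number of colors in a b-coloring of $G$, which was introduced
by Irving and Manlove \cite{im}.  We write $\gap(G)=b(G)-\chi(G)$.

For an integer $k\ge0$, let $\B_k$ be the class of graphs whose induced
subgraphs all have gap at most $k$.  These graphs are called
\emph{b-$\chi$-$k$-bounded} in \cite{EGT}, where the notion is
attributed to Ho\`ang and Kouider \cite{hoakou}.  The members of $\B_0$
are the \emph{b-perfect} graphs.  A \emph{$k$-obstruction} is a graph
that is not in $\B_k$ although all its proper induced subgraphs are.
Ho\`ang, Linhares Sales and Maffray \cite{HLM} conjectured the list of
$0$-obstructions.  Their conjecture was confirmed for chordal graphs by
Maffray and Mechebbek \cite{mafmech}, and then in general.

\begin{theorem}[Ho\`ang, Maffray, Mechebbek \cite{HMM}]\label{thm:hmm}
There are exactly twenty-two $0$-obstructions.
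\end{theorem}

One may hope that this is the first case of a theorem valid for all
$k$, and two earlier results point that way.  Effantin, Gastineau and
Togni \cite{EGT} showed that the $k$-obstructions are among their
\emph{b-atoms}; a $k$-obstruction with b-chromatic number $t$ has at
most $t^2$ vertices, so there are finitely many when $k$ and $t$ are
both fixed.  Schaudt and Weil \cite{SW} obtained a finite list for
every $k$ when $b$ is replaced by its upper bound $\Delta+1$, where
$\Delta$ is the maximum degree.  Our main theorem settles the question
for every $k$.

\begin{theorem}\label{thm:main}
For all integers $k,N\ge1$ there is a graph with gap at least
$\max\{2k,\,k^2-1\}$ whose induced subgraphs on at most $N$ vertices
all have gap at most $k$.  Consequently, $\B_k$ is characterized by
finitely many forbidden induced subgraphs if and only if $k=0$.
\end{theorem}

The case $k=0$ of the last sentence is Theorem~\ref{thm:hmm}, which we
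do not reprove.  For $k\ge1$, the most that can be asked of a finite
list of $k$-obstructions is that excluding it bounds the gap by some
function of $k$.  We show that such a list exists for chordal graphs,
and that the quadratic loss already occurs there.

\begin{theorem}\label{thm:chordal}
{ \ } \\
(i) For every $k\ge0$ there is an integer $g(k)$ such that every
chordal graph that contains no $k$-obstruction with at most $36(k+1)^4$
vertices is in $\B_{g(k)}$. \\
(ii) For all $k\ge2$ and $N\ge1$ there is a chordal graph with gap at
least $k^2-1$ that contains no $k$-obstruction with at most $N$
vertices.
\end{theorem}

Theorem~\ref{thm:hmm} yields a polynomial-time recognition algorithm
for $\B_0$.  This consequence does not extend to $k\ge2$ either, unless
P${}={}$NP.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge2$, it is co-NP-complete to decide whether a graph
is in $\B_k$, even when the graph is chordal.
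\end{theorem}

We leave open the complexity of recognizing $\B_1$, the order of growth
of the best function $g$ (our upper bound comes from Ramsey's theorem),
and whether some finite list bounds the gap, as in
Theorem~\ref{thm:chordal}(i), for graphs that are not chordal.

We close this section with terminology.  Graphs are finite and simple,
and \emph{contains} always refers to induced subgraphs.  A vertex
\emph{sees} its neighbors and \emph{misses} all other vertices except
itself.  The set of neighbors of $x$ is $N(x)$, and
$N[x]=N(x)\cup\{x\}$.  Two sets of vertices are \emph{complete} to each
other if they are disjoint and all edges between them are present, and
\emph{anticomplete} if they are disjoint and no such edge is present.
The size of a largest clique of $G$ is $\omega(G)$.  A set of vertices
\emph{omits} a color if none of its members has that color.  A
\emph{hole} is a chordless cycle of length at least four, and a graph
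with no hole is \emph{chordal}.

\section{Some lemmas}

The first lemma is a quantitative form of an observation of \cite{HLM}
on simplicial vertices.

\begin{lemma}\label{lem:deg}
Consider a b-coloring of a graph $H$ with $t\ge\chi(H)+k+1$ colors.
Let $x$ be a b-vertex and $C$ be a clique that contains $x$.  Then $x$
has at least $k+1$ neighbors outside $C$.  If it has exactly $k+1$,
then $|C|=\chi(H)$ and the vertices of $N[x]$ have distinct colors.
\end{lemma}
\emph{Proof.} Both assertions follow from
$$\chi(H)+k+1\le t\le |N[x]|=|C|+|N(x)\setminus C|\le
\chi(H)+|N(x)\setminus C|. \eqno\Box$$

The \emph{join} of two disjoint graphs is obtained by adding all edges
between them.  The next fact is well known.

\begin{lemma}\label{lem:join}
The gap of the join of two graphs is the sum of their gaps.
\end{lemma}
\emph{Proof.} In a coloring of the join the two graphs use disjoint
sets of colors, and a vertex is a b-vertex of the join if and only if
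it is one in its own graph.  So both $\chi$ and $b$ are additive.  \qed

We need the following standard properties of a chordal graph $G$ (see
\cite{gol}).
\begin{itemize}
\item[(C1)] $G$ is perfect.  So $\chi(G)=\omega(G)$, and $G$ has a
stable set of size at least $|V(G)|/\omega(G)$.
\item[(C2)] For every clique $Q$, the vertices can be ordered so that
$Q$ comes last and the later neighbors of each vertex form a clique.
Only chordal graphs have an ordering with the latter property.
\item[(C3)] Any two anticomplete connected sets are \emph{separated} by
a (possibly empty) clique $S$, that is, they lie in different
components of $G\setminus S$.
\item[(C4)] If a family of connected sets has no $r$ pairwise
anticomplete members, then there are fewer than $r$ cliques whose union
meets every member.
\item[(C5)] Two adjacent vertices outside a clique $A$ have
inclusionwise comparable neighborhoods in $A$.
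\end{itemize}
Property (C4) holds because $G$ is the intersection graph of subtrees
of a tree, and the packing and piercing numbers of a family of subtrees
are equal.  Property (C5) holds because $G$ has no hole of length four.

\begin{lemma}\label{lem:anti}
Let $Q$ be a largest clique of a chordal graph $G$, and let $h\ge1$. \\
(i) If $G\setminus Q$ has a clique of size $2h$, then $G$ has two
anticomplete cliques of size $h$. \\
(ii) If $|V(G)|\ge\omega(G)+4h^2$, then $G$ has a stable set of size
$2h$ or two anticomplete cliques of size $h$.
\end{lemma}
\emph{Proof.} By (C5), the clique in (i) can be listed as
$x_1,\ldots,x_{2h}$ with decreasing neighborhoods in $Q$.  The set
$\{x_1,\ldots,x_h\}\cup(N(x_h)\cap Q)$ is a clique, so $x_h$ misses at
least $h$ vertices of $Q$.  These are also missed by
$x_{h+1},\ldots,x_{2h}$.  Part (ii) follows from (i) and from (C1)
applied to $G\setminus Q$.  \qed

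\section{Graphs with gap two}

For $n\ge3$, let $G_n$ be the graph with vertices $a,a',z,z'$ and
$q_i,s_i,w_i$ ($i=0,\ldots,n-1$, subscripts modulo $n$), and with the
following edges and no others:
\begin{itemize}
\item $Q=\{q_0,\ldots,q_{n-1},z\}$ is a clique;
\item $s_i$ sees $w_i$ and all of $Q\setminus\{q_i\}$;
\item $w_i$ sees all of $Q\setminus\{q_i,q_{i+1}\}$;
\item $a$ sees $q_0$, every $s_i$ and every $w_i$;
\item $a'$ sees $a$, and $z'$ sees $z$.
\end{itemize}

\begin{theorem}\label{thm:two}
For every $n\ge3$, the graph $G_n$ is a $1$-obstruction.
\end{theorem}
\emph{Proof.} Give color $i$ to $q_i,s_i,w_{i-1}$ for
$i=0,\ldots,n-1$, color $n$ to $a,z$, and color $0$ to $a',z'$.  This
shows that $\chi(G_n)\le n+1$.  On the other hand, the $n+3$ stable
sets
$$\{q_0,w_0\},\quad \{s_i,q_i\}\ (i\ne0),\quad \{z,a'\},\quad
\{a,z'\},\quad \{s_0,w_1,\ldots,w_{n-1}\}$$
partition $V(G_n)$, and the vertex listed first in each set has a
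neighbor in every other set (note that $q_0$ sees $w_1$).  So
$\gap(G_n)\ge2$.

Now let $H$ be an induced subgraph of $G_n$ that has a b-coloring $c$
with at least $\chi(H)+2$ colors.  We must show that $H=G_n$.  Put
$Q'=Q\cap V(H)$ and $S=\{s_0,\ldots,s_{n-1}\}$.  The set
$N[w_i]\setminus\{a\}$ is a clique and $a',z'$ have degree one, so
Lemma~\ref{lem:deg} gives:
\claim{r1}{Every b-vertex is in $Q\cup S\cup\{a\}$.}
Next we claim that:
\claim{r2}{If $s_i$ is a b-vertex, then $a,w_i,q_{i+1}$ are in $H$,
$|Q'\setminus\{q_i\}|=\chi(H)-1$, and the neighbors of $s_i$ in $H$
have distinct colors.}
Indeed, the only possible neighbors of $s_i$ outside the clique
$C=(Q'\setminus\{q_i\})\cup\{s_i\}$ are $a$ and $w_i$.  So
Lemma~\ref{lem:deg} gives everything except the presence of $q_{i+1}$.
If $q_{i+1}$ were not in $H$, then $C\cup\{w_i\}$ would be a clique of
size $\chi(H)+1$.  This proves (\ref{r2}).

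Call a color \emph{spare} if $Q'$ omits it.  There are at least two
spare colors, and their b-vertices are in $S\cup\{a\}$.  Hence some
$s_j$ is a b-vertex of a spare color, and $a$ is in $H$.
\claim{r3}{The color of $a$ is spare.}
Otherwise $c(a)=c(q)$ for some $q\in Q'$, and $S$ contains two
b-vertices.  One of them sees both $q$ and $a$, contrary to (\ref{r2}).
This proves (\ref{r3}).
\claim{r4}{If $i\ne0$ and $q_i$ is in $H$, then $s_i$ is a b-vertex of
color $c(q_i)$.}
Every neighbor of $q_i$ is in $Q\cup N(a)$, so none has color $c(a)$,
and $q_i$ is not a b-vertex.  A b-vertex of color $c(q_i)$ therefore
misses $q_i$, and by (\ref{r1}) and (\ref{r3}) it is $s_i$.  This
proves (\ref{r4}).

Suppose that $j\ne0$.  As $c(s_j)$ is spare, (\ref{r4}) shows that
$q_j$ is not in $H$.  By (\ref{r2}) we have $|Q'|=\chi(H)-1$, and
$q_i\notin V(H)$ for every b-vertex $s_i$.  There are now at least
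three spare colors, so $S$ contains two b-vertices, and one of them is
a vertex $s_i$ with $i\ne n-1$.  By (\ref{r2}) and (\ref{r4}),
$q_{i+1}$ is in $H$ and $s_{i+1}$ is a b-vertex, a contradiction.

Hence $j=0$.  Applying (\ref{r2}) and (\ref{r4}) alternately, we find
that $H$ contains every $q_i$, $s_i$ and $w_i$, and that
$\chi(H)=|Q'|$.  In a coloring of $H$ with $n$ colors each $s_i$ would
have the color of $q_i$, leaving no color for $a$.  So $\chi(H)>n$, and
$z$ is in $H$.  By (\ref{r1}) and (\ref{r3}), the only possible
b-vertices of colors $c(z)$ and $c(a)$ are $z$ and $a$.  The only
neighbor of $z$ that can have color $c(a)$ is $z'$, and the only
neighbor of $a$ that can have color $c(z)$ is $a'$.  Therefore $H=G_n$.
\qed

\section{Bouquets}

Let us call \emph{$k$-bouquet} a graph whose vertex-set has a partition
into sets $Z,D,Y$ such that:
\begin{itemize}
\item Every component of the subgraph induced by $Z$ is a clique;
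\item $D$ is a stable set, and each vertex of $Z$ has at most $k$
neighbors in $D$;
\item For each $d\in D$, the neighbors of $d$ in $Z$ that have degree
at least two form a clique;
\item $Y$ is partitioned into cliques $Y_d$ ($d\in D$), and
$N[y]=Y_d\cup\{d\}$ for every $y\in Y_d$.
\end{itemize}
Bouquets are chordal: in (C2), list first $Y$, then the vertices of $Z$
of degree one, then $D$, and then the rest of $Z$.

\begin{lemma}\label{lem:bq1}
Let $H$ be an induced subgraph of a $k$-bouquet.  In a b-coloring of
$H$ with at least $\chi(H)+k+1$ colors, every b-vertex is in $D$ and
has at least $k+1$ neighbors in $Z\cap V(H)$.
\end{lemma}
\emph{Proof.} Apply Lemma~\ref{lem:deg}.  For a vertex of $Z$, let $C$
be the part of its component of $Z$ that lies in $H$.  For a vertex of
$Y_d\cup\{d\}$, let $C=(Y_d\cup\{d\})\cap V(H)$.  \qed

\begin{lemma}\label{lem:bq2}
Let $G$ be a bouquet with $|D|=t$ in which every $d\in D$ has exactly
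$p$ neighbors in $Z$ and $|Y_d|=t-p-1$.  Suppose that
$\omega(G\setminus Y)\le t-p$, and that $G\setminus Y$ has a coloring
with $t$ colors that is injective on $D$ and on each set $N[d]\setminus
Y$ ($d\in D$).  Then $\gap(G)\ge p$.
\end{lemma}
\emph{Proof.} Give to $Y_d$ the colors omitted by $N[d]\setminus Y$.
Then all vertices of $D$ are b-vertices, so $b(G)\ge t$.  By (C1),
$\chi(G)=\omega(G)=t-p$.  \qed

\noindent\emph{Proof of Theorem~\ref{thm:chordal}(ii).} Let $p=k^2-1$.
For all $r,s\ge2$ there are bipartite graphs of arbitrarily large girth
with all degrees equal to $r$ on one side and to $s$ on the other
\cite{FLSUW}.  So take a bipartite graph of girth greater than $N$,
with sides $D_0$ and $Z_0$, whose degrees are $p$ in $D_0$ and $k$ in
$Z_0$.  By taking disjoint copies we may assume that $m=|D_0|\ge k^2p$.
Put $t=km$.  Then
$$|Z_0|=mp/k=t-m/k\le t-kp.$$
Take $k$ disjoint copies of this graph and turn each copy of $Z_0$ into
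a clique.  Let $Z$ be the union of these $k$ cliques and $D$ be the
union of the copies of $D_0$, so $|D|=t$.  Attach a clique $Y_d$ of
size $t-p-1$ to each $d\in D$.  The result is a $k$-bouquet $G$.

Give distinct colors to the vertices of $D$, and color the vertices of
$Z$ one by one with the same $t$ colors.  When coloring $z$, avoid the
colors of the other vertices of its clique, of its $k$ neighbors in
$D$, and of their other neighbors in $Z$.  This excludes at most
$(t-kp-1)+k+k(p-1)=t-1$ colors.  Also $\omega(G\setminus Y)\le
t-kp+1\le t-p$.  So $\gap(G)\ge p$ by Lemma~\ref{lem:bq2}.

Suppose that an induced subgraph $H$ with at most $N$ vertices has a
b-coloring with $t'\ge\chi(H)+k+1$ colors.  Pick one b-vertex of each
color.  By Lemma~\ref{lem:bq1} these vertices are in $D$ and send at
least $(k+1)t'$ edges to $Z\cap V(H)$.  By the girth condition these
edges form a forest, so $|Z\cap V(H)|>kt'$.  Since $Z$ is the union of
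$k$ cliques, $H$ has a clique of size greater than $t'$, which is
impossible.  \qed

\section{Chordal graphs with a large gap}

This section is devoted to Theorem~\ref{thm:chordal}(i).  Put $n=k+1$
and $\tau=6n^2$.  Choose integers $m,h,\rho,\kappa$ in this order, each
sufficiently large in terms of $n$ and the previous ones.  Let $G$ be a
chordal graph with $\gap(G)\ge4\kappa^2$.

A \emph{witness} is a b-coloring of an induced subgraph of $G$, with at
most $\tau$ colors, in which every clique omits at least $n$ colors.
Given a witness, keep one b-vertex of each color and, for each of them,
one neighbor of every other color.  By (C1) this leaves a graph with at
most $\tau^2=36n^4$ vertices and gap at least $n$.  So it suffices to
find a witness, and then $g(k)=4\kappa^2$ will do.  We assume for a
contradiction that there is none.

To \emph{thin} a set is to use the fact that a digraph with out-degrees
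at most $r$ has a stable set with at least a fraction $1/(2r+1)$ of its
vertices.  Call a vertex \emph{rich} if its neighborhood includes two
anticomplete sets of size $\rho$.

\begin{lemma}\label{lem:ramsey}
Let $A_1,\ldots,A_h$ be disjoint non-empty sets of rich vertices, all
of the same size, which is at most $n$, whose union $A$ is a clique.
Let $X$ be a set of at most $h^2$ vertices.  Then we can keep $m$ of
the sets $A_i$ so that one of the following holds.
\begin{itemize}
\item[(P)] Each vertex $a$ of each kept set $A_i$ has a set $U_a$ of
$m$ neighbors, none of which is complete to any other kept set $A_j$.
\item[(S)] There are two anticomplete sets $U,W$ of size $m$ that are
complete to all the kept sets.
\end{itemize}
Moreover, each of the sets $U_a$, $U$, $W$ is disjoint from $A\cup X$,
and its vertices all have the same neighbors in $A\cup X$.
\end{lemma}
\emph{Proof.} Since $\rho$ is large, the pigeonhole principle gives for
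each $a\in A$ two anticomplete sets of $m$ neighbors of $a$ that both
satisfy the last sentence of the lemma.  Number the vertices within
each $A_i$, and number the two sets of each vertex, so that every $A_i$
has a list of $2|A_i|$ sets.  Label each pair $i<j$ by recording which
entries of the list of $A_i$ are complete to $A_j$ and which entries of
the list of $A_j$ are complete to $A_i$.  By Ramsey's theorem we may
assume that all pairs from $1,\ldots,m+4$ have the same label.  We keep
$A_3,\ldots,A_{m+2}$.  Call an entry \emph{forward} if this label makes
it complete to the later sets, and \emph{backward} if it makes it
complete to the earlier sets.

If every vertex has an entry that is neither forward nor backward, we
have (P).  Otherwise, fix a vertex number for which each of the two
entries is forward or backward.  If both are forward, then these
entries of the list of $A_1$ give (S); if both are backward, use
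$A_{m+4}$.  In the remaining case one entry is only forward and the
other is only backward.  Let $U$ be the forward entry of $A_2$ and $W$
be the backward entry of $A_{m+3}$.  Then $U$ is complete to $A_{m+4}$
and not to $A_1$, while $W$ is complete to $A_1$ and not to $A_{m+4}$.
By (C5) they are anticomplete, and we have (S).  \qed

Let $A$ be a clique and $B$ be a set of $2n$ other vertices, and
suppose that the vertices of $A\cup B$ have been given distinct colors.
A \emph{support} of $A$ with respect to $B$ is a colored set of further
vertices of one of three types.
\begin{itemize}
\item[1.] Pairwise anticomplete sets $U_a$ ($a\in A$) of size $2n$,
where $U_a$ is complete to $\{a\}$ and anticomplete to the rest of
$A\cup B$.  Each $U_a$ receives the colors of $B$.
\item[2.] Anticomplete sets $U,W$ of size $n$, both complete to $A$ and
anticomplete to $B$.  The set $U\cup W$ receives the colors of $B$.
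\item[3.] Anticomplete sets $U,W$ of sizes $2n$ and $n$, both complete
to $A$, where $U$ is anticomplete to $B$ and $W$ is a clique complete
to $B$.  The set $U$ receives the colors of $B$, and $W$ receives $n$
new colors that will be used nowhere else.
\end{itemize}
In the graph formed by $A\cup B$ and the support, the vertices of $A$
and those with a new color are b-vertices.  Since no clique meets both
$U$ and $W$, we have:
\claim{sup}{If the support has type 2 or 3, and $C$ is a clique whose
vertices with a color of $B$ all lie in the support, then $C$ omits at
least $n$ colors.}

\begin{lemma}\label{lem:tworich}
$G$ has no two anticomplete cliques of $h$ rich vertices each.
\end{lemma}
\emph{Proof.} Suppose that $A,B$ are such cliques, and let $S$ be a
clique that separates them.  Apply Lemma~\ref{lem:ramsey} to the
singletons of $A$ with $X=B$, and to the singletons of $B$ with $X=A$,
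and reduce $A,B$ to the kept vertices.

Consider the outcome for $A$.  In case (P) the sets $U_a$ are pairwise
anticomplete by (C5).  So at most one of them meets $S$, and we discard
its vertex $a$.  The other sets $U_a$ lie in the component of
$G\setminus S$ that contains $A$.  In case (S) we may assume that $U$
does not meet $S$, so it is anticomplete to $B$.  After discarding at
most half of $B$, the set $W$ is either anticomplete to $B$, or
complete to $B$ and included in $S$.  Do the same for $B$.

By passing to subsets we obtain $|A|=|B|=2n$ and a support of each with
respect to the other.  If both supports have type 3, we choose their
sets $W$ disjoint; these sets are complete to each other as they lie in
$S$.  The other vertices of the two supports are distinguished by their
neighbors in $A\cup B$.  Together with $A\cup B$, the supports give a
b-coloring with at most $6n$ colors.

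Since this is not a witness, some clique $C$ omits fewer than $n$
colors.  By symmetry let $C\cap B=\emptyset$.  By (\ref{sup}) the
support of $A$ has type 1, and $C$ meets some $U_a$.  So $|C\cap
A|\le1$, and $C$ contains a vertex of the support of $B$ that has a
color of $A$.  Hence $C\cap A=\emptyset$, and the same argument shows
that the support of $B$ has type 1.  But then $C$ meets two components
of $G\setminus S$, a contradiction.  \qed

An \emph{arm} is a triple $(d,Y,R)$, where $Y$ and $R$ are anticomplete
cliques in $N(d)$ with $|Y|=\tau$ and $|R|=n$.  Its \emph{tip} is the
clique $L=Y\cup\{d\}$.  Consider some arms with pairwise anticomplete
tips, and a partial coloring with at most $\tau$ colors such that, for
each arm:
\claim{arm}{$d$ and $R$ are colored and $Y$ is not; every colored
vertex other than $d$ that has a neighbor in $Y$ sees $d$; and no
neighbor of $d$ outside $R$ has a color of $R$.}
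To \emph{fill} the arms is to give the colors omitted by $N[d]$ to
distinct vertices of $Y$, for each arm.  The coloring remains proper
and each $d$ becomes a b-vertex.  Moreover, a colored clique that meets
$Y$ omits the $n$ colors of $R$.  So, when we check that we have a
witness, we need only examine the cliques that were colored before the
filling.

\begin{lemma}\label{lem:arms}
Let $(d_j,Y_j,R_j)$, $j=1,\ldots,h$, be arms with tips $L_j$, such that
$L_i$ is anticomplete to $L_j\cup R_j$ whenever $i\ne j$ and
$R=R_1\cup\cdots\cup R_h$ is a clique.  Let $X=R\cup L_1\cup\cdots\cup
L_h$.  Then $R$ does not consist of rich vertices, and no clique of $h$
rich vertices is anticomplete to $X$.
\end{lemma}
\emph{Proof.} The set $X\setminus L_j$ is connected, is anticomplete to
$Y_j$, and contains a neighbor of $d_j$.  As $G$ has no hole, it
follows that:
\claim{touch}{A vertex outside $X$ with neighbors in both $L_j$ and
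$X\setminus L_j$ sees $d_j$.}
Suppose that the lemma fails.  If $R$ consists of rich vertices, apply
Lemma~\ref{lem:ramsey} with $A_j=R_j$.  We call this the \emph{inner}
case; in it, $A$ always denotes the union of the sets $R_j$ of the arms
that are kept.  Otherwise, apply Lemma~\ref{lem:ramsey} to the
singletons of a clique $A$ of $h$ rich vertices that is anticomplete to
$X$.  We call this the \emph{outer} case.

\medskip
{\it Case 1: The inner case with outcome (P).} Keep $n+1$ of the $m$
arms, and give distinct colors to $A$ and to their vertices $d_j$.  For
each $j$ in turn, pick an uncolored vertex of $U_a$ for every $a\in
A\setminus R_j$.  Let $M_j$ be a minimal set of these vertices in which
every vertex of $A\setminus R_j$ has a neighbor.  By (C5), $M_j$ is
stable.  Each $x\in M_j$ sees some $a\in A\setminus R_j$ and misses
some $r\in R_j$, so it misses $d_j$, or else $\{x,a,r,d_j\}$ would
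induce a hole.  Give to $M_j$ the color of $d_j$.  All vertices of $A$
are now b-vertices.  A clique contains at most one of the vertices
$d_j$, and for each of the $n$ or more other indices $j$ it omits the
color of $d_j$ or a color of $R_j$.  By (\ref{touch}) we can fill the
arms, and we obtain a witness.

\medskip
{\it Case 2: All other situations.} In the outer case, a clique
separates $A$ from $X$.  So, as in the proof of
Lemma~\ref{lem:tworich}, we may assume in outcome (P) that the sets
$U_a$ are anticomplete to each other and to $X$, and in outcome (S)
that $U$ is anticomplete to $X$.  In the inner case with outcome (S),
the sets $U$ and $W$ cannot both have a neighbor in a kept tip $L_j$:
by (\ref{touch}) both would be complete to $\{d_j\}$, and a vertex of
$A\setminus R_j$ would complete a hole of length four.  So, after
discarding at most half of the arms, we may assume that $U$ is
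anticomplete to the kept tips.

Whenever we have outcome (S), discard at most half of the remaining
arms so that $W$ has neighbors either in none of the kept tips or in
all of them.  In the latter event every vertex of $W$ sees every kept
$d_j$ by (\ref{touch}), and so $W$ is a clique, because $G$ has no hole
of length four.

Now keep exactly $2n$ arms and let $B$ be the set of their vertices
$d_j$.  In the outer case, also reduce $A$ to $2n^2$ vertices.  Give
distinct colors to $A\cup B$.  We have found a support of $A$ with
respect to $B$ that is anticomplete to the kept tips, except for the
set $W$ in type 3.  In the outer case, also give the colors of $A$ to
the $2n^2$ vertices of the kept sets $R_j$.

A clique that meets $B$ omits the $2n-1$ other colors of $B$.  For the
remaining cliques, (\ref{sup}) applies if the support has type 2 or 3.
If it has type 1, then such a clique either meets no $U_a$ and omits
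the colors of $B$, or meets some $U_a$ and omits all colors of $A$ but
at most one.  So every clique omits at least $n$ colors.  Condition
(\ref{arm}) holds, and filling the arms gives a witness.  \qed

\noindent\emph{Proof of Theorem~\ref{thm:chordal}(i).} Here the
constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on $n,m,h,\rho$ but
not on $\kappa$ or $G$.  Let $c$ be a b-coloring of $G$ with
$t\ge\omega(G)+4\kappa^2$ colors, and let $D$ consist of one b-vertex
of each color.  For $d\in D$, the set $N(d)$ has at least $t-1$
vertices and no clique of size $\omega(G)$.  By
Lemma~\ref{lem:anti}(ii) it includes a stable set of size $2\kappa$ or
two anticomplete cliques of size $\kappa$.  In particular $d$ is rich.

Let $Q$ be a largest clique of rich vertices, and fix an ordering as in
(C2) in which $Q$ comes last.  By Lemma~\ref{lem:anti}(i), applied to
the subgraph induced by the rich vertices, and by
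Lemma~\ref{lem:tworich}:
\claim{few}{Every clique has fewer than $2h$ rich vertices outside
$Q$.}
Let $P=D\setminus Q$, so $|P|\ge4\kappa^2$.  By (\ref{few}) and (C1),
$P$ includes a stable set $I$ of size $\Omega(|P|)$.  We will shrink
$I$ several times while preserving this estimate.

Suppose that $n+2$ vertices of $I$ each have a stable set of $2\kappa$
neighbors.  Separate each pair of them by a clique, and delete the
vertices of these cliques from the stable sets.  Each stable set loses
$O(1)$ vertices.  We are left with $n+2$ pairwise anticomplete stars,
and we keep $n+1$ leaves in each.  Giving distinct colors to the
centers, and all other colors to the leaves of each star, yields a
witness.  So we may discard such vertices, and assume that each $d\in
I$ has two anticomplete cliques of size $\kappa$ in its neighborhood.

One of these two cliques entirely precedes $d$ in the ordering, and so
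does not meet $Q$.  By (\ref{few}) it includes a set $Y_d$ of $\tau$
vertices that are not rich.  Let $K_d$ be the other clique, and put
$L_d=Y_d\cup\{d\}$.  A vertex that is not rich has no stable set of
$2\rho$ neighbors.  So we can thin $I$ until no $Y_d$ has a neighbor in
$I\setminus\{d\}$.  A later neighbor of a vertex of $Y_d$ is either $d$
or a neighbor of $d$, and therefore:
\claim{tips}{The sets $L_d$ ($d\in I$) are pairwise anticomplete, and
every vertex of $Q$ that has a neighbor in $Y_d$ sees $d$.}
Call a vertex \emph{busy} if it has neighbors in at least $2\rho$ of
the sets $L_d$.  By (\ref{tips}), busy vertices are rich.
\claim{inq}{Only $O(1)$ vertices $d\in I$ satisfy $|K_d\cap Q|\ge2n$.}
Suppose first that $n+1$ vertices $d$ each have a set $R_d$ of $n$ busy
vertices in $K_d\cap Q$.  Let $B$ be the set of these vertices $d$ and
$A$ be the union of their sets $R_d$.  Give distinct colors to $A\cup
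B$.  For each $a\in A$ and each $d\in B$, give the color of $d$ to a
neighbor of $a$, taking all these neighbors from different sets
$L_{d'}$ with $d'\notin B$.  The vertices of $A$ become b-vertices.  A
clique has at most one vertex outside $A$, so it omits at least $n$
colors.  By (\ref{tips}) we can fill the arms $(d,Y_d,R_d)$, and we
obtain a witness.  Hence, if (\ref{inq}) fails, then many vertices $d$
have a set $R_d$ of $n$ vertices of $K_d\cap Q$ that are not busy.  By
thinning, we find $h$ of them such that $R_d$ is anticomplete to
$L_{d'}$ whenever $d\ne d'$.  This contradicts Lemma~\ref{lem:arms},
and (\ref{inq}) is proved.

Discard the exceptional vertices of (\ref{inq}) from $I$, and delete
all rich vertices from each $K_d$.  By (\ref{few}) we still have
$|K_d|\ge\kappa/2$.  Choose in each $K_d$ as many disjoint sets of size
$n$ as possible, and call them \emph{blocks}.  There are
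$\Omega(\kappa|I|)$ blocks, counted with multiplicity.
\claim{blocks}{Every family of pairwise anticomplete blocks has size
$O(1)$.}
The blocks of such a family belong to different vertices $d$, and they
contain no busy vertex.  If there are too many, thinning gives $2n+1$
arms whose vertex-sets are pairwise anticomplete.  Give distinct colors
to their vertices $d$, color their blocks properly with the same $2n+1$
colors, and fill the arms.  This is a witness, which proves
(\ref{blocks}).

By (\ref{blocks}) and (C4), there is a clique $Z$ with no rich vertex
for which there are $\Omega(\kappa|I|)$ \emph{incidences}, that is,
pairs $(d,z)$ with $d\in I$ and $z\in K_d\cap Z$.  Each $z$ is in fewer
than $2\rho$ incidences.  Remove from $Z$ the vertices whose color
under $c$ appears in $P$; there are at most $|P|=O(|I|)$ of them.  Each
remaining $z$ has the color of a vertex $q(z)\in D\cap Q$.  The
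vertices $q(z)$ are distinct, and $z$ misses $q(z)$.  By (C5), the
neighborhoods in $Q$ of the vertices of $Z$ form a chain.  Remove from
$Z$ the $h$ vertices with the largest neighborhoods in $Q$, and let $A$
be the set of their vertices $q(z)$.  Then $A$ is a clique of $h$ rich
vertices that is anticomplete to what is left of $Z$.

We have lost only $O(|I|)$ incidences, and each $d$ is in at most
$\kappa$ incidences.  Since $\kappa$ is large, there remain
$\Omega(|I|)$ vertices $d$, and so $\Omega(\kappa^2)$ of them, that
have a set $R_d$ of $n$ vertices in $K_d\cap Z$.  Those with a neighbor
in $A$ lie in a clique that separates $A$ from $Z$, so there is at most
one, and we discard it.  By (\ref{tips}), the sets $L_d$ of the others
are anticomplete to $A$.  A last thinning gives $h$ arms $(d,Y_d,R_d)$
that, together with $A$, contradict Lemma~\ref{lem:arms}.  \qed

\section{Proof of the main result}

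Let $k,N\ge1$.  Choose $n\ge3$ with $3n+4>N$, and let $G$ be the join
of $k$ copies of $G_n$.  By Theorem~\ref{thm:two} and
Lemma~\ref{lem:join}, $\gap(G)\ge2k$.  An induced subgraph of $G$ with
at most $N$ vertices is a join of at most $k$ proper induced subgraphs
of $G_n$, so its gap is at most $k$.  When $k^2-1>2k$, use instead the
graph of Theorem~\ref{thm:chordal}(ii).  This proves the first
assertion of Theorem~\ref{thm:main}.

Suppose that $k\ge1$ and that $\B_k$ is characterized by a finite list
of forbidden induced subgraphs.  No member of the list is in $\B_k$.
If $N$ is the largest order of a member, then the graph just
constructed contains no member of the list and yet is not in $\B_k$, a
contradiction.  Together with Theorem~\ref{thm:hmm}, this gives the
second assertion.  \qed

\section{Recognizing nearly b-perfect graphs}

We now prove Theorem~\ref{thm:hard}.  The problem is in co-NP, since an
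induced subgraph with a b-coloring and with a coloring that uses at
least $k+1$ fewer colors certifies that a graph is not in $\B_k$.  For
hardness we start from the NP-complete problem 3-SAT \cite{GJ}.

Let $\Phi$ be a formula with clauses $C_1,\ldots,C_m$ of three literals
each.  Say that two occurrences of literals \emph{clash} if they are in
the same clause or are complementary.  Build a graph $\Gamma$, whose
vertices we call \emph{nodes}, from:
\begin{itemize}
\item a node $x_i$ for each clause $C_i$, and a node $y_\pi$ for each
clashing pair $\pi$;
\item a path $P_0$ with $m$ nodes, whose $i$-th node is joined to
$x_i$;
\item for each occurrence $\ell$ in a clause $C_i$, a path $P_\ell$
that has one node joined to $x_i$ and, for each clashing pair $\pi$
that contains $\ell$, one further node joined to $y_\pi$.
\end{itemize}
Put $f(y_\pi)=1$ and $f(x_i)=2$, and let $f(v)$ be the degree of $v$ in
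$\Gamma$ when $v$ lies on one of the paths.  So $1\le f\le3$.  A
non-empty subtree $T$ of $\Gamma$, not necessarily induced, is
\emph{good} if each of its nodes $v$ has degree at least $f(v)$ in $T$,
and \emph{exact} if equality always holds.

\begin{lemma}\label{lem:sat}
If $\Phi$ is satisfiable, then $\Gamma$ has an exact subtree with at
least seven nodes.  If $\Gamma$ has a good subtree, then $\Phi$ is
satisfiable.
\end{lemma}
\emph{Proof.} Given a satisfying assignment, choose one true occurrence
in each clause.  No two chosen occurrences clash, so the edges that
meet $P_0$ or the path of a chosen occurrence form an exact subtree.
It has at least seven nodes because every occurrence is in at least two
clashing pairs.

Conversely, let $T$ be a smallest good subtree.  No node $y_\pi$ has
degree two in $T$, for we could then delete one component of
$T\setminus y_\pi$.  By the definition of $f$, if $T$ meets one of the
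paths, then it contains all edges that meet this path.  Call $\ell$
\emph{used} if $T$ meets $P_\ell$.  It follows that no two used
occurrences clash.  As $T$ has an edge, it meets one of the paths, and
so it contains some $x_i$.  At most one occurrence of $C_i$ is used, so
$T$ meets $P_0$.  Hence $T$ contains all the nodes $x_i$, and every
clause has a used occurrence.  Making the used occurrences true
satisfies $\Phi$.  \qed

Fix $k\ge2$.  We define a $k$-bouquet $G$.  Let $D$ consist of the
nodes of $\Gamma$ and of $k$ additional vertices, on which we set
$f=0$.  Let $E$ be a clique with one vertex for each edge of $\Gamma$,
adjacent in $G$ to the two ends of that edge.  Attach $k+1-f(d)$
pendant vertices to each $d\in D$, and let $Z$ consist of $E$ and these
pendant vertices.  Finally attach a clique $Y_d$ of size $|D|$ to each
$d\in D$.  The graph $G$ is chordal and can be built in polynomial
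time, so the next lemma completes the proof of Theorem~\ref{thm:hard}.

\begin{lemma}
$\Phi$ is satisfiable if and only if $G\notin\B_k$.
\end{lemma}
\emph{Proof.} Suppose that an induced subgraph $H$ of $G$ has a
b-coloring with $t\ge\chi(H)+k+1$ colors.  Let $U$ be the set of nodes
of $\Gamma$ that are b-vertices, and view $E'=E\cap V(H)$ as a set of
edges of $\Gamma$.  By Lemma~\ref{lem:bq1}, $|U|\ge t-k$ and each $u\in
U$ is an end of at least $f(u)$ edges of $E'$.  Since $E'$ is a clique
of $H$, we have $|E'|\le t-k-1<|U|$.  Consider the graph on $U$ formed
by the edges of $E'$ with both ends in $U$.  Each edge of $E'$ meets at
most one of its components.  So some component $T$ is met by fewer than
$|V(T)|$ edges of $E'$.  As $T$ is connected, it is a tree that
contains all those edges.  Hence $T$ is good, and $\Phi$ is satisfiable
by Lemma~\ref{lem:sat}.

Now suppose that $\Phi$ is satisfiable.  Let $T$ be the exact subtree
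given by Lemma~\ref{lem:sat}, and put $t=|V(T)|+k$.  Let $D'$ consist
of $V(T)$ and the $k$ additional vertices.  Let $H$ be the bouquet
induced by $D'$, the pendant vertices attached to $D'$, the edges of
$T$ viewed as vertices of $E$, and $t-k-2$ vertices of each $Y_d$ with
$d\in D'$.  In $H$, every vertex of $D'$ has exactly $k+1$ neighbors in
$Z$.  A clique of $H\setminus Y$ has size at most
$\max\{|E(T)|,4\}=t-k-1$.

Give distinct colors from $\{1,\ldots,t\}$ to $E(T)$.  Each vertex of
$D'$ then sees at most three colors, and each color is seen by at most
two vertices of $D'$.  Since $t\ge6$, Hall's theorem lets us assign the
$t$ colors bijectively to $D'$ so that the coloring is proper.  Give to
the pendant vertices of each $d\in D'$ distinct colors that do not yet
appear in $N[d]$.  Lemma~\ref{lem:bq2} with $p=k+1$ shows that
$\gap(H)\ge k+1$.  \qed

\end{document}
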